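# A halving proof of the Pengelley–Williams presentation of $H^*(BO;\mathbb F_2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pengelley and Williams gave a minimal presentation of $H^*(BO;\mathbb F_2)$ as an unstable algebra over the Steenrod algebra. The known proofs depend on first computing an infinite family of cyclic Steenrod modules. We give a short proof that needs no such computation. The shape of the relations survives halving of degrees, so the required dimension bound in degrees $2n$ and $2n+1$ follows from the bound in degree $n$. Only textbook facts are used, and the earlier computation becomes a corollary.

## 1. Introduction

All coefficients are in $\mathbb F_2$, and $A$ is the mod 2 Steenrod algebra. A nonnegatively graded $A$-module is *unstable* if $Sq^jx=0$ for $j>|x|$. An *unstable algebra* is an unstable module with a commutative, associative, unital product satisfying the Cartan formula and $Sq^{|x|}x=x^2$. An *$A$-ideal* is an ideal closed under the action of $A$.

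Let $S=H^*(BO)=\mathbb F_2[w_1,w_2,\dots]$, with $w_0=1$. Let $U$ be the free unstable algebra on classes $t_{2^k}$ of degree $2^k$, for $k\ge0$. Put $t_0=1$, and define the remaining $t_n\in U$ recursively by

$$
t_{m+q}=Sq^qt_m+t_qt_m
\qquad(q\text{ a power of }2,\ \ m\text{ a positive multiple of }2q). \tag{1}
$$

For $0\le i\le k-2$, write $q=2^i$ and $h=2^{k-1}$, and set

$$
\theta(k,i)=Sq^qt_{2h}+Sq^hSq^qt_h+Sq^h(t_ht_q)+\sum_{l=0}^{h/q-2}t_{h-ql}\,t_{h+q+ql}. \tag{2}
$$

This element has degree $2^k+2^i$. Let $G$ be the quotient of $U$ by the $A$-ideal generated by all the $\theta(k,i)$.

**Theorem** (Pengelley–Williams [6, Theorem 3.5]). *The assignment $t_{2^k}\mapsto w_{2^k}$ induces an isomorphism of unstable algebras $G\cong S$. The presentation is minimal: no $\theta(k,i)$ lies in the $A$-ideal generated by the others, and no generator can be omitted.*

### Previous proofs

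The difficulty is to show that there are enough relations. Pengelley and Williams pass to the indecomposables of $G$ and filter them by the generators. This reduces the problem to the cyclic modules

$$
\mathcal M_p=F(2^p-1)\big/A\{Sq^{2^i}\iota: 0\le i\le p-2\},
$$

where $F(n)$ is the free unstable module on a class $\iota$ of degree $n$. They describe two ways to finish.

1. Their main proof quotes a basis of $\mathcal M_p$ from Pengelley–Peterson–Williams [4, Theorem 2.11], obtained with the Kudo–Araki–May algebra of [5]. A binary-digit calculation then matches basis elements with degrees.
2. Alternatively [6, Remark 6.3], one can quote Davis [1]. He proved the stronger result that $\Sigma^{2^p-1}A/A\{Sq^{2^j}:j\ne p-1\}$ is isomorphic to a filtration quotient of $H^*(\mathbb RP^\infty)$.

These are the two proofs of the theorem known to me. Later work of Pengelley and Williams treats odd primes [7] and finite projective spaces [8].

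### What is new

We replace both routes by a direct proof of the following bound.

Call an unstable module $M$ *special* if it has generators $s_0,s_1,\dots$, possibly zero, with $|s_k|=2^k-1$ and

$$
Sq^js_k\in As_0+\dots+As_{k-1}\qquad\text{for }0<j<2^{k-1}. \tag{3}
$$

**Proposition.** *If $M$ is special, then $\dim M^n\le1$ for every $n$.*

The model is $H^*(\mathbb RP^\infty)=\mathbb F_2[y]$. Its even part consists of the squares. Its quotient by the squares is a copy of itself, with degree $n$ moved to degree $2n+1$. We show that (3) alone forces the same behaviour: the even part of a special module consists of top Steenrod squares, and the odd part, regraded, is again special.

This argument, given in Section 3, is the new contribution. It uses no Kudo–Araki–May algebra, no dual Steenrod algebra, no basis or identification of the modules $\mathcal M_p$, and no count of binary digits. We also check minimality directly on a three-dimensional algebra.

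The passage to indecomposables, the filtration by generators, and the use of Wu's formula follow [6]. No result of [1] or [4]–[8] is assumed.

## 2. Textbook facts

We use the following from [10]. The algebra $A$ is generated by the $Sq^j$, subject to $Sq^0=1$ and the Adem relations

$$
Sq^aSq^b=\sum_{0\le c\le a/2}\binom{b-c-1}{a-2c}Sq^{a+b-c}Sq^c\qquad(0<a<2b).
$$

In particular, $Sq^{2j+1}=Sq^1Sq^{2j}$. The admissible monomials $Sq^{j_1}\cdots Sq^{j_r}$, those with $j_l\ge2j_{l+1}$ and $j_r>0$, span $A$. The elements $Sq^{2^i}$ generate $A$ and are indecomposable. Finally, $A$ acts faithfully on $P=\mathbb F_2[y_1,y_2,\dots]$, where $|y_r|=1$.

The next three facts are also standard. See [9, §1.7] for the loop and doubling constructions behind (a) and (b), and [2] for the operations in (c). We include the verifications.

**(a) Top squares.** *Put $Sq_0x=Sq^{|x|}x$. In an unstable module $M$, these elements span a submodule $Sq_0M$, concentrated in even degrees.*

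Let $|x|=n$. If $0<a<2n$, the term $Sq^{a+n-c}Sq^cx$ in the Adem expansion of $Sq^aSq^nx$ vanishes when $2c<a$, and equals $Sq_0Sq^cx$ when $2c=a$. If $a\ge2n$, then $Sq^aSq_0x$ is $Sq_0Sq_0x$ or zero.

**(b) Halving.** *On a module where all odd squares vanish, the operators $T^j=Sq^{2j}$ satisfy the Adem relations.*

Delete the terms involving odd squares from the relation for $Sq^{2a}Sq^{2b}$, and use $\binom{2u+1}{2v}\equiv\binom uv\pmod 2$.

**(c) Milnor's operations.** *There are elements $Q_i\in A$ of degree $2^{i+1}-1$, with $Q_0=Sq^1$, such that*

$$
Q_iSq^n=Sq^nQ_i+Q_{i+1}Sq^{n-2^{i+1}}. \tag{4}
$$

*Here squares with negative index are zero.*

Let $Q_i$ be the derivation of $P$ sending each variable $y$ to $y^{2^{i+1}}$, and let $Sq=\sum_n Sq^n$. Then $Sq\,Q_i=(Q_i+Q_{i+1})Sq$. Indeed, both sides obey the rule $D(fg)=D(f)Sq(g)+Sq(f)D(g)$, and both send $y$ to $y^{2^{i+1}}+y^{2^{i+2}}$. Taking homogeneous parts gives (4) on $P$. The case $n=2^{i+1}$ shows inductively that each $Q_i$ comes from $A$, and faithfulness gives (4) in $A$.

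## 3. The halving argument

**Lemma.** *Let $k\ge1$, and let $x$ be an element of an $A$-module. Suppose that $Sq^jx=0$ for $0<j<2^{k-1}$ and for $j\ge2^k-1$. Then every operation of odd degree kills $x$.*

*Proof.* We first show that every $Q_i$ kills $x$. If $i<k$, an admissible monomial of degree $2^{i+1}-1$ either equals $Sq^{2^k-1}$ or ends in some $Sq^j$ with $0<j<2^{k-1}$. Hence $Q_ix=0$. If $i\ge k$, then (4) gives $Q_i=Sq^{2^i}Q_{i-1}+Q_{i-1}Sq^{2^i}$, so $Q_ix=0$ by induction on $i$.

By (4) and induction on $n$, if all the $Q_i$ kill an element $z$, then they all kill $Sq^nz$. So they all vanish on $Ax$. In particular $Sq^1$, and hence every odd square, vanishes on $Ax$. Every monomial of odd degree contains an odd square. ∎

*Proof of the Proposition.* Let $\overline M=M/Sq_0M$, which is a module by (a). Let $L_k\subseteq\overline M$ be the submodule generated by $\bar s_0,\dots,\bar s_k$. Since $s_0=Sq_0s_0$, we have $L_0=0$.

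For $k\ge1$, the generator of $L_k/L_{k-1}$ satisfies the hypotheses of the Lemma. It is killed by $Sq^j$ for $0<j<2^{k-1}$ by (3), for $j=2^k-1$ because we divided by top squares, and for larger $j$ by instability. This generator has odd degree, so $L_k/L_{k-1}$ is concentrated in odd degrees. The same therefore holds for $\overline M=\bigcup_kL_k$. In other words,

$$
M^{2n}=Sq_0(M^n). \tag{5}
$$

All odd squares vanish on $\overline M$. By (b), we obtain an $A$-module $N$ by setting

$$
N^n=\overline M^{\,2n+1}=M^{2n+1} \tag{6}
$$

and letting $Sq^j$ act on $N$ as $Sq^{2j}$ acts on $\overline M$.

The module $N$ is again special. It is unstable because $j>n$ implies $2j>2n+1$. It is generated by the elements $s'_k=\bar s_{k+1}$, which have degree $2^k-1$ in $N$. If $0<j<2^{k-1}$, then (3) gives $Sq^{2j}\bar s_{k+1}\in L_k$. Viewed inside $N$, the subspace $L_k$ is $As'_0+\dots+As'_{k-1}$, so (3) holds for $N$.

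Now induct on the degree, for all special modules at once. The space $M^0$ is spanned by $s_0$. For $n\ge1$, equation (5) reduces degree $2n$ to degree $n$. For $n\ge0$, equation (6) reduces degree $2n+1$ to degree $n$. ∎

## 4. Proof of the Theorem

### The relations hold in $S$

Wu's formula ([11]; see also [3, Problem 8-A]) says that, for $0\le j<m$,

$$
Sq^jw_m=\sum_{l=0}^jc_l\,w_{j-l}w_{m+l},
\qquad\text{where}\quad\sum_{l\ge0}c_lz^l=(1+z)^{j-m}\in\mathbb F_2[[z]].
$$

Let $\pi:U\to S$ be the map of unstable algebras sending $t_{2^k}$ to $w_{2^k}$. For $m$ and $q$ as in (1), we have $(1+z)^{q-m}\equiv1+z^q\pmod{z^{2q}}$. Thus $w_{m+q}=Sq^qw_m+w_qw_m$. It follows that $\pi(t_n)=w_n$ for all $n$, so $\pi$ is onto.

Using (1) with $m=h$ and with $m=2h$, we can rewrite (2) as

$$
\theta(k,i)=Sq^ht_{h+q}+\sum_{l=0}^{h/q}t_{h-ql}\,t_{h+q+ql}.
$$

Since $(1+z)^{-q}=\sum_lz^{ql}$, the equation $\pi(\theta(k,i))=0$ is exactly Wu's formula for $Sq^hw_{h+q}$. Hence $\pi$ induces a surjection $G\to S$.

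### The relations suffice

We have $G^0=\mathbb F_2$. Let $I$ be the positive-degree part of $G$. By the Cartan formula, $I^2$ is an $A$-submodule. Define an $A$-module $M$ by shifting degrees:

$$
M^n=(I/I^2)^{n+1}.
$$

It is unstable, because for $g\in G^{n+1}$ we have $Sq^{n+1}g=g^2\in I^2$, and higher squares kill $g$. It is generated by the classes $s_k$ of the $t_{2^k}$, which have degree $2^k-1$ in $M$. Modulo $I^2$, the relation $\theta(k,i)=0$ reads

$$
Sq^{2^i}s_k=Sq^{2^{k-1}}Sq^{2^i}s_{k-1}\qquad(i\le k-2).
$$

Each $Sq^j$ with $0<j<2^{k-1}$ is a sum of nonempty products of the $Sq^{2^i}$ with $i\le k-2$. So $Sq^js_k\in As_{k-1}$ for these $j$, and $M$ is special.

By the Proposition, the commutative algebra $G$ is generated by at most one element in each positive degree. The algebra $S$ is polynomial on one generator in each positive degree. Therefore $\dim G^n\le\dim S^n<\infty$ for all $n$, and the surjection $G\to S$ is an isomorphism.

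### Minimality

Fix $0\le i\le k-2$. Let $E$ have basis $1,a,b$, with $|a|=2^k$ and $|b|=2^k+2^i$, and with all products of positive-degree elements zero. Put $Sq^{2^i}a=b$, and let every other positive square of a basis element be zero. This defines an $A$-action because $Sq^{2^i}$ is indecomposable. Since $2^i<2^k$, it makes $E$ an unstable algebra.

Map $U\to E$ by sending $t_{2^k}$ to $a$ and the other free generators to zero. By (2), the element $\theta(k,i)$ maps to $b\ne0$. Every other $\theta(k',i')$ maps to zero, because $E$ is zero in degree $2^{k'}+2^{i'}$. Thus $\theta(k,i)$ is not in the $A$-ideal generated by the other relations.

Similarly, for any $k\ge0$, consider $\mathbb F_2[a]/(a^2)$ with $|a|=2^k$ and trivial action. The map from $U$ sending $t_{2^k}$ to $a$ and the other free generators to zero kills all the relations, for degree reasons. It therefore factors through $G$, which shows that the other generators do not generate $G$. ∎

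## 5. The earlier computation as a corollary

The proof of the Theorem is complete. We close by recovering the description of $\mathcal M_p$ that underlies the previous proofs [6, Theorems 6.1 and 6.2].

Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. Let $H_p\subseteq\mathbb F_2[y]$ be spanned by the $y^n$ with $\alpha(n)\le p$, and put $H_{-1}=0$. Equivalently, $H_p$ is spanned by the products of at most $p$ factors of the form $y^{2^r}$. By the Cartan formula it is a submodule.

**Corollary.** *For every $p\ge0$, we have $\mathcal M_p\cong H_p/H_{p-1}$.*

*Proof.* Suppose that $\alpha(n)=p$ and $n\ne2^p-1$. Then $n$ has a binary digit $0$ in some position $i$ and a digit $1$ in position $i+1$. Hence $y^n=Sq^{2^i}y^{n-2^i}$ and $\alpha(n-2^i)=p$. By induction, $y^{2^p-1}$ generates $H_p/H_{p-1}$. This generator is killed by $Sq^{2^i}$ for $i\le p-2$, since $\alpha(2^p-1+2^i)=i+1<p$.

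We thus obtain a surjection $\bigoplus_p\mathcal M_p\to\bigoplus_pH_p/H_{p-1}$ that respects the summands. Its source is special, and its target has dimension one in every nonnegative degree. By the Proposition it is an isomorphism. ∎
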